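\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Vanishing theorems for Hodge--Witt sheaves]
{Vanishing theorems of Akizuki--Nakano type for Hodge--Witt sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
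\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ul}{\underline}
\newcommand{\dq}{/\!/}

\begin{document}

\begin{abstract}
Let $L$ be a nef invertible sheaf on a projective variety $X$ over a perfect field of characteristic $p>0$, and let $\ul L$ be its Teichm\"uller lift. We prove that $H^i(X,W\Omega^j_X\otimes\ul L)$ is killed by a power of $p$ unless $X$ contains a subvariety $Z$ with $\dim Z\geq j$ and $\dim Z-\nu(L|_Z)\geq i$. The singularities of $X$ are arbitrary, and the theorem extends to proper morphisms and to invertible sheaves that are not nef. The bounds are attained for every globally generated $L$. We also show that integral Akizuki--Nakano vanishing for ample Teichm\"uller lifts fails in every bidegree not covered by Tanaka's theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Kodaira vanishing theorem has two classical extensions. That of Akizuki--Nakano allows differential forms of any degree, and that of Kawamata--Viehweg allows nef and big invertible sheaves. In positive characteristic, Tanaka found a substitute for Kodaira vanishing in the de Rham--Witt complex. If $X$ is an $N$-dimensional smooth projective variety over a perfect field and $\ul A$ is the Teichm\"uller lift of an ample invertible sheaf, then
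\[
H^i(X,W\Omega_X^N\otimes\ul A)=0\quad(i>0),\qquad
H^i(X,\ul A^{-1})_{\Q}=0\quad(i<N)
\]
by \cite[Theorem 1.1]{Tan22}. He asked whether the two classical extensions have counterparts in this setting \cite[Remark 1.6]{Tan22}.

This paper treats both directions at once. For a nef invertible sheaf $L$ on a projective variety $X$ and $0\leq j\leq\dim X$, set
\[
\delta_j(L):=\max\{\dim Z-\nu(L|_Z)\mid Z\subset X\text{ a subvariety},\ \dim Z\geq j\},
\]
where $\nu$ is the numerical dimension. We write $W_\infty$ for $W$.

\begin{thm}[cf. Theorem \ref{t-main}, Subsection \ref{ss-nef}]\label{intro-nef}
Let $X$ be an $N$-dimensional projective variety over a perfect field of characteristic $p>0$, and let $L$ be a nef invertible sheaf on $X$. There is an integer $c\geq 0$ with the following properties for all $0\leq j\leq N$, $m\in\Z_{>0}$ and $n\in\Z_{>0}\cup\{\infty\}$.
\begin{enumerate}
\item $p^c\cdot H^i(X,W_n\Omega^j_X\otimes\ul L^m)=0$ for $i>\delta_j(L)$.
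\item If $X$ is smooth, $p^c\cdot H^i(X,W_n\Omega^j_X\otimes\ul L^{-m})=0$ for $i<N-\delta_{N-j}(L)$.
\end{enumerate}
\end{thm}

The following cases are read off from the definition of $\delta_j(L)$. Here $\mathbb E(L)$ is Keel's exceptional locus, the closure of the union of the subvarieties on which $L$ is not big \cite{Kee99}.

\begin{cor}\label{intro-cor}
For $X$ and $L$ as above, $H^i(X,W\Omega^j_X\otimes\ul L)_{\Q}=0$ in each of the following cases.
\begin{enumerate}
\item $i+j>2\dim Z-\nu(L|_Z)$ for every subvariety $Z\subset X$.
\item $i>0$ and $j>\dim\mathbb E(L)$.
\item $j=N$ and $i>N-\nu(L)$.
\end{enumerate}
\end{cor}

Thus the Akizuki--Nakano range $i+j>N$ holds rationally as soon as $\nu(L|_Z)\geq 2\dim Z-N$ for all $Z$. The extreme case (3) includes an affirmative answer to \cite[Remark 1.6(1)]{Tan22}.

Theorem \ref{intro-nef} comes from a relative statement in which $L$ is arbitrary. Let $f:X\to Y$ be a proper morphism and let $Z\subset X$ be a subvariety. The \emph{defect} $q_L(Z)$ is the least $q$ such that some proper birational modification of $Z$ has a $Y$-morphism to $\PP^q_Y$ over which $L$ is nef and big. If $Y$ is a point and $L$ is nef, then $q_L(Z)=\dim Z-\nu(L|_Z)$ (Lemma \ref{l-defect}). For a closed subscheme $S\subset X$, put
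\[
W_n\Omega^j_{(X,S)}:=\Ker(W_n\Omega^j_X\to W_n\Omega^j_S).
\]

\begin{thm}[cf. Theorem \ref{t-main}]\label{intro-general}
Let $f:X\to Y$ be a proper morphism of separated schemes of finite type over a perfect field of characteristic $p>0$. Let $S\subset X$ be a closed subscheme, $L$ an invertible sheaf on $X$, and $j,q\in\Z_{\geq0}$. Assume that $q_L(Z)\leq q$ for every subvariety $Z\not\subset S$ with $\dim Z\geq j$. Then there is an integer $c\geq0$ such that
\[
p^c\cdot R^if_*(W_n\Omega^j_{(X,S)}\otimes\ul L^m\otimes\ul P)=0
\]
for all $i>q$, $m\in\Z_{>0}$, $n\in\Z_{>0}\cup\{\infty\}$ and $f$-nef invertible sheaves $P$.
\end{thm}

\begin{rem}
The closest earlier results are the following.
\begin{enumerate}
\item Lemcke proved the nef and big analogue of Tanaka's theorem on smooth surfaces \cite{Lem23}. Both he and Tanaka also consider $\Q$-divisors, which we do not treat.
\item Berthelot--Bloch--Esnault \cite[Corollary 1.2]{BBE07} and Baudin \cite[Theorem B]{Bau25} used rigid cohomology to prove vanishing theorems for the Witt ideal sheaves $WI_D$, in Baudin's case for an effective, big and semiample divisor $D$.
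\item For a proper birational morphism $f$ from a smooth $N$-fold, Baudin proved that $R^if_*W\Omega^N_X$ is killed by a power of $p$ for $i>0$. He obtained a power independent of $n$ for $R^if_*W_n\Omega^N_X$ when $N\leq3$, or when the target is projective with isolated singularities \cite[Theorem A]{Bau25}. These statements belong to the case $L=\MO_X$, $j=N$, $q=0$ of Theorem \ref{intro-general}.
\item On a smooth complex projective variety, Zhang proved that $H^i(X,\Omega^j_X\otimes L)=0$ for nef $L$ if $i+j>2\dim Z-\nu(L|_Z)$ whenever $\dim Z\geq\max\{i,j\}$ \cite{Zha26}. This extends a theorem of Esnault--Viehweg for semiample sheaves \cite{EV89}. Zhang's condition implies $i>\delta_j(L)$, and is strictly stronger in general.
\end{enumerate}
The results (1)--(3) concern the two ends $j=0$ and $j=N$ of the de Rham--Witt complex. Our main concern is the intermediate degrees. There the proper subvarieties of $X$ contribute, so singular schemes enter the proof even when $X$ is smooth.
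\end{rem}

One may hope to strengthen Theorem \ref{intro-nef} by lowering the numbers $\delta_j(L)$, by taking $c=0$ in the Akizuki--Nakano range, or by choosing $c$ independently of $L$. None of these is possible.

\begin{thm}[cf. Theorem \ref{t-sharp}, Theorem \ref{t-integral}, Proposition \ref{p-unbounded}]\label{intro-sharp}
Over any algebraically closed field of characteristic $p>0$, the following hold.
\begin{enumerate}
\item Let $L$ be a globally generated invertible sheaf on a projective variety $X$. Then $\delta_j(L)$ is the largest $i$ such that $H^i(X,W\Omega^{j'}_X\otimes\ul L)_{\Q}\neq0$ for some $j'\geq j$.
\item Let $i\leq N$, $j<N$ and $i+j>N$. Then $H^i(X,W\Omega^j_X\otimes\ul A)\neq0$ for some smooth projective $N$-fold $X$ and some ample invertible sheaf $A$.
\item There is a smooth projective surface $X$ such that no single power of $p$ kills $H^1(X,\ul A)$ for all ample invertible sheaves $A$.
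\end{enumerate}
\end{thm}

By (2), the question in \cite[Remark 1.6(2)]{Tan22} has a negative answer in every bidegree with $j<N$. By (1) and Corollary \ref{intro-cor}, its rational version holds for a globally generated $L$ exactly when $L$ defines a semismall morphism.

\begin{rem}
The groups in (3) lie outside the Akizuki--Nakano range. We have not been able to decide whether, on a fixed smooth projective $N$-fold, one power of $p$ kills $H^i(X,W\Omega^j_X\otimes\ul A)$ for all ample $A$ and all $i+j>N$.
\end{rem}

\subsection{Description of proofs}

\subsubsection{The global argument}
Suppose that $L$ is nef and big, and choose an effective Cartier divisor $E$ with $L^a(-E)$ ample. We replace $W_n\Omega^j$ by its left derived functor $\Phi^j_n$. For $D=tE$, the fibre of $\Phi^j_{n,X}\to\Phi^j_{n,D}$ is built from Frobenius push-forwards of finitely many complexes that do not depend on $n$. Fujita's vanishing theorem therefore kills its higher cohomology after twisting by $\ul L^{p^e}$, for all $n$ at once. Passing from $\ul L^{p^e}$ back to $\ul L$ costs a fixed power of $p$. This reduces the problem from $X$ to $D$, and we continue by induction until the dimension drops below $j$. If $L$ has defect $q$, we argue in the same way over $\PP^q$ and lose $q$ cohomological degrees.

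Twisting and untwisting by Frobenius is taken from \cite{Tan22}. The induction through Kodaira's lemma follows the pattern of \cite{Kee99}, and is carried out for Du Bois complexes in \cite{Zha26}.

\subsubsection{The local argument}
The induction needs two facts, both up to a power of $p$ independent of $n$: the functor $\Phi^j_n$ satisfies excision for proper modifications (Theorem \ref{t-excision}), and it vanishes on schemes of dimension less than $j$ (Theorem \ref{t-dim}). We first show that an error term supported on $\{g=0\}$ is killed by a fixed power of $\ul g$. A bar construction then converts this into annihilation by a fixed power of $p$.

These facts are auxiliary, and they have several precedents. For Witt vectors, see \cite[Section 2]{BBE07}. Ertl--Miller proved $h$-descent for rational Witt differentials on regular schemes in cohomological degree zero, and in all degrees assuming resolution of singularities \cite{EM19}. Land--Tamme proved that truncating invariants satisfy cdh descent \cite{LT19}. Our use of the substitution $u\mapsto gu$ is modelled on the study of $NK$-groups in \cite{Vor79}.

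\section{Preliminaries}

\subsection{Notation}\label{ss-notation}

\begin{enumerate}
\item We fix a perfect field $k$ of characteristic $p>0$. Apart from generic fibres, schemes are separated and of finite type over $k$. A \emph{variety} is an integral scheme, and subvarieties are closed. A \emph{smooth ring} is a ring that is smooth over some perfect field of characteristic $p$.
\item $W_n\Omega^\bullet$ is the de Rham--Witt complex of \cite{Ill79}, defined for all $\F_p$-algebras. We write $\ul a$ for the Teichm\"uller lift of a function $a$. If an invertible sheaf $L$ has transition functions $f_{ij}$, then $\ul L$ is the invertible $W\MO_X$-module with transition functions $\ul{f_{ij}}$. Tensor products with $\ul L$ are taken over $W\MO_X$. We put $H_{\Q}:=H\otimes_{\Z}\Q$.
\item $F_*$ is restriction of scalars along Frobenius. We have $(F_*\mathcal K)\otimes\ul L\simeq F_*(\mathcal K\otimes\ul L^p)$.
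\item\label{n-real} Derived categories are regarded as stable $\infty$-categories, with cohomological grading. Let $K_\bullet$ be a simplicial object with all $K_r\in D^{\leq a}$, and let $|K_\bullet|$ be its colimit. Then $H^i|K_\bullet|$ has a natural finite filtration whose graded pieces are subquotients of $H^{i+r}(K_r)$, $0\leq r\leq a-i$.
\item A family of abelian groups or sheaves is \emph{negligible} if one power of $p$ kills all its members. A family of complexes is \emph{negligible} if, for each $i$, the family of $i$-th cohomology objects is negligible. The power may depend on $i$. A family of morphisms is an \emph{isogeny} if the family of cones is negligible. Unless stated otherwise, families are indexed by the level $n\in\Z_{>0}$.

Isogenies have the two-out-of-three property. They are stable under finite limits and colimits, and under the colimits in (\ref{n-real}) when $a$ is independent of the index.
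\item Let $\rho:Z\to T$ be a proper morphism from a variety. An invertible sheaf on $Z$ is \emph{nef and big over $T$} if it is $\rho$-nef and has positive top self-intersection on the generic fibre of $Z\to\rho(Z)$.
\item Let $L$ be nef on a $d$-dimensional projective variety over a field, and let $H$ be ample. Then $\nu(L)$ is the largest $\nu$ with $L^\nu\cdot H^{d-\nu}>0$. It is invariant under birational pullback, hence is also defined on proper varieties.
\end{enumerate}

\subsection{De Rham--Witt complex}\label{ss-DRW}

Here we collect the facts on $W_n\Omega^j$ that will be used.

\subsubsection{Exact sequences}
For a smooth ring $R$, let $B_n\Omega^j\subset Z_n\Omega^j\subset F^n_*\Omega^j$ be the higher boundaries and cycles, and put $\gr^nW\Omega^j:=\Ker(W_{n+1}\Omega^j\to W_n\Omega^j)$. For $n\geq1$, the following sequences of $W(R)$-modules are exact and natural in $R$:
\begin{gather}
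0\to Z_1\Omega^j\to F_*\Omega^j\xrightarrow{d}B_1\Omega^{j+1}\to0,\label{e-d}\\
0\to B_n\Omega^j\to Z_n\Omega^j\xrightarrow{C^n}\Omega^j\to0,\label{e-Z}\\
0\to F_*B_n\Omega^j\to B_{n+1}\Omega^j\xrightarrow{C^n}B_1\Omega^j\to0,\label{e-B}\\
0\to\frac{F^n_*\Omega^j}{B_n\Omega^j}\xrightarrow{V^n}\gr^nW\Omega^j\to\frac{F^n_*\Omega^{j-1}}{Z_n\Omega^{j-1}}\to0,\label{e-gr}\\
0\to\frac{F^n_*\Omega^j}{B_n\Omega^j}\xrightarrow{V^n}W_{n+1}\Omega^j\xrightarrow{F}F_*W_n\Omega^j\xrightarrow{F^{n-1}d}B_n\Omega^{j+1}\to0.\label{e-F}
\end{gather}
The first three come from the Cartier isomorphism \cite[Ch. 0, Section 2.2]{Ill79}.

The sequence \eqref{e-gr} is \cite[Ch. I, Corollaire 3.9]{Ill79}. Its second map is $V^n\alpha+dV^n\beta\mapsto\beta$, and is $W(R)$-linear because
\[
x\cdot dV^n\beta=dV^n(F^nx\cdot\beta)-V^n(F^ndx\cdot\beta).
\]

In \eqref{e-F}, the cokernel of $F$ is given by \cite[Ch. I, Proposition 3.11]{Ill79} (see also \cite[Ch. II, Section 1]{IR83}). For the kernel, suppose $Fx=0$. Then $px=0$, so $x=V^n\alpha+dV^n\beta$ by \cite[Ch. I, Proposition 3.4]{Ill79}. Now $dV^{n-1}\beta=Fx=0$, so $\beta\in Z_n\Omega^{j-1}$ by \cite[Ch. I, Th\'eor\`eme 3.8]{Ill79}. Hence $x\in V^n\Omega^j$ by \eqref{e-gr}.

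\subsubsection{Frobenius}
Let $\varphi:W_n\Omega^j\to F_*W_n\Omega^j$ be the map induced by the Frobenius endomorphism of $R$. Let $v:F_*W_n\Omega^j\to W_n\Omega^j$ be $V$ followed by restriction. Both are natural, $W(R)$-linear and compatible with restriction. Since $\varphi$ is induced by $p^jF$ and $FV=VF=p$ \cite[Ch. I, 2.18, 2.19]{Ill79}, we have
\begin{equation}\label{e-isog}
\varphi v=v\varphi=p^{j+1}.
\end{equation}

\subsubsection{Quotient rings}\label{sss-quot}
Let $I$ be an ideal of an $\F_p$-algebra $R$. Then $W_n\Omega^\bullet_{R/I}$ is the quotient of $W_n\Omega^\bullet_R$ by the differential graded ideal generated by $W_n(I)$. Indeed, these ideals are stable under restriction, and under $V$ because $V(x\,dy)=Vx\,dVy$. So the quotient has the universal property of \cite[Ch. I, Th\'eor\`eme 1.3]{Ill79}. In particular, the tower $\{W_n\Omega^j_{(X,S)}\}_n$ has surjective transition maps.

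\subsubsection{Polynomial rings}
For a smooth ring $R$, every element of the kernel of $W_n\Omega^j_{R[u]}\to W_n\Omega^j_R$, $u\mapsto 0$, is uniquely a finite sum
\begin{equation}\label{e-poly}
\sum_{l\geq1}\bigl(\alpha_{0,l}\,\ul u^l+\beta_{0,l}\,\ul u^{l-1}d\ul u\bigr)
+\sum_{s=1}^{n-1}\ \sum_{l\geq1,\ p\nmid l}\bigl(V^s(\alpha_{s,l}\,\ul u^l)+dV^s(\beta_{s,l}\,\ul u^l)\bigr)
\end{equation}
with $\alpha_{s,l}\in W_{n-s}\Omega^j_R$ and $\beta_{s,l}\in W_{n-s}\Omega^{j-1}_R$. See \cite[Theorem B]{HM04}, and \cite{Cos08} for $p=2$.

\section{Derived de Rham--Witt sheaves}

This section contains the local part of the proof. The levels $n$ are finite throughout.

\subsection{Basic properties}

We isolate a class of functors for which d\'evissage to the ordinary differential forms is available (Definition \ref{d-class}), and show that nilpotents are harmless (Lemma \ref{l-nil}).

\begin{dfn}\label{d-class}
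A \emph{Witt functor} $\Psi$ assigns functorially to each smooth ring $R$ a $W(R)$-module $\Psi(R)$, on which $W(R)$ acts through $W_n(R)$ for some $n$ independent of $R$. Let $\MC_j$ be the smallest class of Witt functors with the following properties.
\begin{enumerate}
\item It contains $0,\Omega^0,\dots,\Omega^j$ and is stable under $F_*$.
\item Let $0\to\Psi'\to\Psi\to\Psi''\to0$ be an exact sequence of Witt functors with $\Psi'\in\MC_j$. Then $\Psi\in\MC_j$ if and only if $\Psi''\in\MC_j$.
\end{enumerate}
\end{dfn}

Kernels of surjections are deliberately not allowed in (2). Thus upper bounds for cohomological degrees propagate through $\MC_j$.

\begin{lem}\label{l-class}
For all $n$, the class $\MC_j$ contains $B_n\Omega^a$ $(a\leq j+1)$, $Z_n\Omega^a$ $(a\leq j)$, $\gr^nW\Omega^j$ and $W_n\Omega^j$.
\end{lem}

\begin{proof}
Starting from $B_1\Omega^0=0$, the sequences \eqref{e-d} and \eqref{e-Z} give $B_1\Omega^a$ and $Z_1\Omega^a$ by induction on $a$. Then apply \eqref{e-B}, \eqref{e-Z} and \eqref{e-gr}, in this order.
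\end{proof}

For a Witt functor $\Psi$, let $\LL\Psi$ be its left Kan extension from finitely generated polynomial $\F_p$-algebras to simplicial commutative $\F_p$-algebras. It is computed by simplicial polynomial resolutions, takes values in $D^{\leq0}$, and commutes with colimits of simplicial objects. For an ordinary ring $R$ we have $\LL W_n(R)=W_n(R)$, so $\LL\Psi(R)$ is a complex of $W(R)$-modules. The operation $\LL$ commutes with $F_*$ and turns short exact sequences into exact triangles. We set
\[
\Phi^j_n:=\LL W_n\Omega^j.
\]
If $R$ is a finitely generated $k$-algebra, then $\LL\Omega^a(R)$ is the $a$-th derived exterior power of the cotangent complex of $R$ over $k$, as $k$ is perfect. Its cohomology modules are finitely generated \cite{Ill71}.

\begin{lem}\label{l-basic}
Let $\Psi\in\MC_j$ and let $R$ be a finitely generated $k$-algebra.
\begin{enumerate}
\item $\LL\Psi(R)[1/\ul g]\simeq\LL\Psi(R_g)$ for $g\in R$, and $\LL\Psi(R)\otimes_{W(k)}W(\overline k)\simeq\LL\Psi(R\otimes_k\overline k)$.
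\item If $R$ is smooth, then $\LL\Psi(R)\simeq\Psi(R)$.
\item $H^0\Phi^j_n(R)\simeq W_n\Omega^j_R$.
\end{enumerate}
\end{lem}

\begin{proof}
The assertions (1) and (2) hold for $\Omega^a$ and are preserved by the operations in Definition \ref{d-class}.

For (3), take a simplicial polynomial resolution $P_\bullet\to R$ and write $R=P_0/I$. Then $\bigoplus_jH^0\Phi^j_n(R)$ is the quotient of $W_n\Omega^\bullet_{P_0}$ by $d_0(\Ker d_1)$, where $d_0$ and $d_1$ are the face maps on $W_n\Omega^\bullet_{P_1}$. This is a differential graded ideal. It contains $W_n(I)$ and maps to zero in $W_n\Omega^\bullet_R$. We conclude by \ref{sss-quot}.
\end{proof}

By (1), for a scheme $X$ the complexes $\LL\Psi(\MO_X(U))$ glue to a quasi-coherent complex $\LL\Psi_X$ on $W_nX$, for a suitable $n$. For a closed subscheme $S$, we put
\[
\LL\Psi_{(X,S)}:=\fib(\LL\Psi_X\to\LL\Psi_S).
\]
In particular, we have the complexes $\Phi^j_{n,X}$ and $\Phi^j_{n,(X,S)}$.

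For $h\in R$, let $R\dq h:=R\otimes^L_{\F_p[u]}\F_p$, where $u$ maps to $h\in R$ and to $0\in\F_p$.

\begin{lem}\label{l-nil}
Let $R$ and $R'$ be $\F_p$-algebras.
\begin{enumerate}
\item Let $\alpha:R\to R'$ and $\beta:R'\to R$ be ring homomorphisms such that both composites are the $e$-th iterates of Frobenius. Then $\Phi^j_n(\alpha)$ is an isogeny. This applies to any surjection $\alpha$ with nilpotent kernel.
\item For $h\in R$ and $s\geq1$, the map $\Phi^j_n(R\dq h^s)\to\Phi^j_n(R/h)$ is an isogeny.
\end{enumerate}
\end{lem}

\begin{proof}
The Frobenius endomorphism of $R$ acts on $\Phi^j_n(R)$ by $\LL\varphi$. By \eqref{e-isog}, the kernel and the cokernel of $H^i\Phi^j_n(\alpha)$ are therefore killed by $p^{e(j+1)}$. If $R'=R/I$ with $I$ nilpotent, take $\beta(\overline x)=x^{p^e}$ for large $e$. This proves (1).

For (2), we may assume $s=1$ by (1). The \v Cech nerve of the ring homomorphism $\F_p[u]\to\F_p$ is the simplicial $\F_p[u]$-algebra
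\[
N_r=\{(f_0,\dots,f_r)\in\F_p[u]^{r+1}\mid f_0(0)=\dots=f_r(0)\}.
\]
It resolves $\F_p$. The module $N_r$ is free with basis $1,x_1,\dots,x_r$, where $x_l$ has the entry $u$ in place $l$ and zeros elsewhere. We have $x_l^2=ux_l$ and $x_lx_{l'}=0$ for $l\neq l'$. Thus $R\otimes_{\F_p[u]}N_\bullet$ represents $R\dq h$. It maps onto the \v Cech nerve of $R\to R/h$, which resolves $R/h$. The kernel in degree $r$ is $\bigoplus_l\operatorname{Ann}_R(h)\,x_l$, and its square is zero. Apply (1) in each degree and pass to the colimit.
\end{proof}

\subsection{Uniform annihilation}

We consider two comparison maps that are isomorphisms away from $\{g=0\}$, and bound their cones independently of $n$ (Lemma \ref{l-ann}).

\begin{setting}\label{s-two}
Let $B$ be a finitely generated $k$-algebra and let $g\in B$. For $\Psi\in\MC_j$ and a polynomial $B$-algebra $P$ in finitely many variables, we define $C(\Psi,P)$ in each of the following two cases.
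\begin{enumerate}
\item[(I)] We are given a proper morphism $X'\to\Spec B$ that is an isomorphism over $\Spec B_g$. Put
\[
C(\Psi,P):=\cone\bigl(\LL\Psi(P)\to R\Gamma(X'\otimes_BP,\LL\Psi)\bigr).
\]
\item[(II)] We have $B=A^G$, where $A$ is a smooth domain over $k$ and $G$ is a finite group of $k$-automorphisms of $A$. Moreover $g\neq0$, and $\Spec A_g\to\Spec B_g$ is a $G$-torsor. Put
\[
C(\Psi,P):=\cone\bigl(\LL\Psi(P)\to\Psi(A\otimes_BP)^G\bigr).
\]
\end{enumerate}
We write $C^j_n(P):=C(W_n\Omega^j,P)$. In (I), we compute $R\Gamma$ with a fixed finite affine open cover of $X'$. In both cases, all the complexes $C(\Psi,P)$ lie in $D^{\leq a}$ for a single integer $a$.
\end{setting}

\begin{lem}\label{l-ann}
In Setting \ref{s-two}, fix $P$, $i$ and $j$. Then one power of $\ul g$ kills $H^iC^j_n(P)$ for all $n$.
\end{lem}

\begin{proof}
In case (I), put $C(\Psi):=C(\Psi,P)$. In case (II), put
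\[
C(\Psi):=\cone\bigl(\LL\Psi(P)\to R\Gamma(G,\Psi(A\otimes_BP))\bigr),
\]
so that $C(\Psi,P)=\tau^{\leq0}C(\Psi)$. It suffices to treat $C(W_n\Omega^j)$. The construction $C$ commutes with $F_*$ and turns short exact sequences into exact triangles. We shall use the following observation.
\begin{enumerate}
\item[$(*)$] If $\ul g^{2t}$ kills $H^iC(\Psi)$, then $\ul g^t$ kills $H^iC(F_*\Psi)$.
\end{enumerate}
Indeed, $\ul g^t$ acts on $F_*\Psi$ as $\ul g^{pt}$ acts on $\Psi$.

Each $H^iC(\Omega^b)$ is a finitely generated $P$-module. It vanishes after inverting $g$, by Galois descent in case (II). By d\'evissage, each $H^iC(\Psi)$ with $\Psi\in\MC_j$ is killed by some power of $\ul g$.

Choose $t$ such that $\ul g^t$ kills $H^iC(B_1\Omega^b)$. By \eqref{e-B}, $(*)$ and induction on $n$, the element $\ul g^{2t}$ kills $H^iC(B_n\Omega^b)$ for every $n$. This holds for each $i$ and $b$. Also, one power of $\ul g$ kills $H^iC(F^n_*\Omega^j)$ for every $n$.

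By \eqref{e-F}, the kernel of
\[
F:H^iC(W_{n+1}\Omega^j)\to H^iC(F_*W_n\Omega^j)
\]
has a three-step filtration whose graded pieces are subquotients of
\[
H^iC(F^n_*\Omega^j),\qquad H^{i+1}C(B_n\Omega^j),\qquad H^{i-1}C(B_n\Omega^{j+1}).
\]
Hence there is $t'$ such that $\ul g^{t'}$ kills this kernel for every $n$, and also kills $H^iC(\Omega^j)$. By $(*)$ and induction on $n$, the element $\ul g^{2t'}$ kills $H^iC(W_n\Omega^j)$ for every $n$.
\end{proof}

\subsection{The bar construction}

We now turn annihilation by a power of $\ul g$ into annihilation by a power of $p$ (Proposition \ref{p-bar}).

For $h\in B$, let $Q^h_\bullet$ be the bar construction of $B\otimes_{\F_p[u]}\F_p[u]$, where $u\mapsto h$. Explicitly,
\[
Q^h_r=B[u_1,\dots,u_{r+1}].
\]
For $0\leq i\leq r$, the $i$-th face and the $i$-th degeneracy fix $u_l$ for $l\leq i$. For $l>i$ they send $u_l$ to $u_{l-1}$ and $u_{l+1}$ respectively, with the convention $u_0=h$. The augmentation $Q^h_\bullet\to B$ has an extra degeneracy, given by the inclusions $Q_r^h\subset Q_{r+1}^h$. Hence
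\begin{equation}\label{e-extra}
C^j_n(B)\simeq|C^j_n(Q^h_\bullet)|.
\end{equation}
The ideals $(u_{r+1})$ form a simplicial ideal. The quotient $P^h_\bullet$, with $P^h_r=B[u_1,\dots,u_r]$, is the bar construction of $B\otimes_{\F_p[u]}\F_p$. So $R\otimes_BP^h_\bullet$ represents $R\dq h$ for every $B$-algebra $R$.

For $b\in B$, the substitution $u_l\mapsto bu_l$ for all $l\geq 1$ defines compatible maps of simplicial $B$-algebras
\[
\sigma_b:Q^{bh}_\bullet\to Q^h_\bullet,\qquad\sigma_b:P^{bh}_\bullet\to P^h_\bullet.
\]

\begin{prop}\label{p-bar}
In Setting \ref{s-two}, the map $C^j_n(B)\to|C^j_n(P^g_\bullet)|$ is an isogeny.
\end{prop}

\begin{proof}
Put $K^h_{n,r}:=\fib(C^j_n(Q^h_r)\to C^j_n(P^h_r))$. This is a direct summand of $C^j_n(Q^h_r)$, so it lies in $D^{\leq a}$. Only the face maps depend on $h$, and we omit $h$ when a single $r$ is considered. By \eqref{e-extra},
\begin{equation}\label{e-K}
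|K^h_{n,\bullet}|\simeq\fib\bigl(C^j_n(B)\to|C^j_n(P^h_\bullet)|\bigr).
\end{equation}
We must show that $|K^g_{n,\bullet}|$ is negligible.

\setcounter{step}{0}
\begin{step}\label{s1-bar}
For every $s\geq0$, the map $\sigma_{g^s}:|K^{g^{s+1}}_{n,\bullet}|\to|K^g_{n,\bullet}|$ is an isogeny.
\end{step}

\begin{proof}[Proof of Step \ref{s1-bar}]
Let $R$ be a $B$-algebra. The map
\[
\sigma_{g^s}:|\Phi^j_n(R\otimes_BP^{g^{s+1}}_\bullet)|\to|\Phi^j_n(R\otimes_BP^g_\bullet)|
\]
commutes with the maps of both sides to $\Phi^j_n(R/g)$. It is therefore an isogeny by Lemma \ref{l-nil}(2). In case (I), apply this to $B$ and to the coordinate rings of the finite intersections in the cover of $X'$. In case (II), apply it to $B$ and $A$. The map on $G$-invariants is then an isogeny too, because the inclusion of the invariants followed by $\sum_{\gamma\in G}\gamma$ is multiplication by $|G|$. In both cases we conclude by \eqref{e-K}.
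\end{proof}

\begin{step}\label{s2-bar}
Fix $r$ and $i$. There is $t$ such that $\sigma_{g^t}$ acts as zero on $H^i(K_{n,r})$ for all $n$.
\end{step}

\begin{proof}[Proof of Step \ref{s2-bar}]
Write $P:=B[u_1,\dots,u_r]$ and $u:=u_{r+1}$. Then $\sigma_b$ is the composite of the rescaling of $u_1,\dots,u_r$ and the $P$-algebra map $\tau_b:u\mapsto bu$. Both act on $K_{n,r}$, so it is enough to treat $\tau_b$.

Let $R$ be a smooth ring and $b\in R$. In \eqref{e-poly}, the map $\tau_b$ multiplies $\alpha_{s,l}$ and $\beta_{s,l}$ by $\ul b^l$, and adds $\beta_{0,l}\,\ul b^{l-1}d\ul b$ to $\alpha_{0,l}$. Thus the terms involving the $\alpha_{s,l}$ form a $\tau_b$-stable subgroup. On this subgroup and on the quotient by it, $\tau_b$ acts diagonally by positive powers of $\ul b$.

This description is natural in $(R,b)$. By resolving an algebra over $\F_p[x]$, $x\mapsto b$, by polynomial $\F_p[x]$-algebras, we extend it to $\Phi^j_n$. It also passes to finite \v Cech complexes and to $G$-invariants, since \eqref{e-poly} is a natural direct sum decomposition. For $b\in B$ we obtain a $\tau_b$-equivariant exact triangle
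\[
\bigoplus_{s,l}C^j_{n-s}(P)\to K_{n,r}\to\bigoplus_{s,l}C^{j-1}_{n-s}(P),
\]
where $(s,l)$ runs over the indices in \eqref{e-poly} and $\tau_b$ acts on the summands of index $(s,l)$ by $\ul b^l$.

By Lemma \ref{l-ann}, there is a power $b$ of $g$, independent of $n$, such that $\tau_b$ kills $H^i$ of both outer terms. Then $\tau_{b^2}=\tau_b^2$ kills $H^i(K_{n,r})$.
\end{proof}

Now fix $i\leq a$. By Step \ref{s2-bar}, there is $t$ such that $\sigma_{g^t}$ kills $H^{i+r}(K_{n,r})$ for all $n$ and all $0\leq r\leq a-i$. Hence, for any $h$, the map
\[
\sigma_{g^t}:H^i|K^{g^th}_{n,\bullet}|\to H^i|K^h_{n,\bullet}|
\]
is zero on the graded pieces of the filtration in Subsection \ref{ss-notation}(\ref{n-real}). A composite of $a-i+1$ such maps is zero. So for $s=(a-i+1)t$, the isogeny of Step \ref{s1-bar} is zero on $H^i$ for all $n$. Therefore $H^i|K^g_{n,\bullet}|$ is negligible.
\end{proof}

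\subsection{Excision and dimension}

The two cases of Proposition \ref{p-bar} give the two local results that we need.

\begin{thm}\label{t-excision}
Let $S\subset X$ be a closed subscheme and let $\pi:X'\to X$ be a proper morphism that is an isomorphism over $X\setminus S$. Then
\[
\Phi^j_{n,(X,S)}\to R\pi_*\Phi^j_{n,(X',\pi^{-1}S)}
\]
is an isogeny.
\end{thm}

\begin{proof}
Both sides are quasi-coherent, so we may assume that $X=\Spec B$ and $S=\Spec B/(g_1,\dots,g_r)$. Define $C^j_n(R)$ for every finitely generated $B$-algebra $R$ by the formula in Setting \ref{s-two}(I). The assertion says that $C^j_n(B)\to C^j_n(B/(g_1,\dots,g_r))$ is an isogeny.

By Proposition \ref{p-bar} and Lemma \ref{l-nil}(2), both maps in
\[
C^j_n(B)\to|C^j_n(P^{g_1}_\bullet)|\to C^j_n(B/g_1)
\]
are isogenies. Repeat the argument with $B/g_1$, $X'\otimes_BB/g_1$ and $g_2$, and so on.
\end{proof}

\begin{thm}\label{t-dim}
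Let $X$ be a scheme.
\begin{enumerate}
\item The map $\Phi^j_{n,X}\to W_n\Omega^j_X$ is an isogeny.
\item If $\dim X<j$, then $\Phi^j_{n,X}$ is negligible.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{l-basic}(1), we may assume that $k$ is algebraically closed. Fix $j$ and $d$. Put $b:=\infty$ if $d<j$, and $b:=0$ otherwise. Call a scheme $X$ of dimension at most $d$ \emph{good} if $H^i(X,\Phi^j_{n,X})$ is negligible for each $i<b$. By Lemma \ref{l-basic}(3), it suffices to prove that every such scheme is good.

Smooth schemes are good by Lemma \ref{l-basic}(2). A scheme whose affine open subsets are good is itself good, by the \v Cech spectral sequence. We use induction on $\dim X$, and assume that all schemes of smaller dimension are good.

\setcounter{step}{0}
\begin{step}\label{s1-dim}
If $X=Z/G$, where $G$ is a finite group of automorphisms of a smooth quasi-projective variety $Z$, then $X$ is good.
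\end{step}

\begin{proof}[Proof of Step \ref{s1-dim}]
We may assume $Z=\Spec A$ and $X=\Spec B$. Choose $g$ as in Setting \ref{s-two}(II). It is a non-zero-divisor in $A$ and in $B$. By Proposition \ref{p-bar}, we have an isogeny
\[
\fib\bigl(\Phi^j_n(B)\to\Phi^j_n(B/g)\bigr)\to
T_n:=\fib\bigl((W_n\Omega^j_A)^G\to|(W_n\Omega^j_{A\otimes_BP^g_\bullet})^G|\bigr).
\]
Multiplication by $|G|$ on $T_n$ factors through $\fib(\Phi^j_n(A)\to\Phi^j_n(A/g))$. Since $\Spec A$ and $\Spec A/g$ are good, $H^i(T_n)$ is negligible for $i<b$. As $\Spec B/g$ is good, so is $\Spec B$.
\end{proof}

\begin{step}\label{s2-dim}
Every $X$ is good.
\end{step}

\begin{proof}[Proof of Step \ref{s2-dim}]
We may assume that $X$ is affine, and reduced by Lemma \ref{l-nil}(1). Suppose that $X'\to X$ is a proper morphism which is an isomorphism over a dense open subset with dense preimage. By Theorem \ref{t-excision} and the induction hypothesis, $X$ is good if $X'$ is. Taking the normalisation, we may assume that $X$ is a normal affine variety.

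By de Jong's theorem \cite[Theorem 7.3]{dJ96}, there are an alteration $Z\to X$ with $Z$ smooth and quasi-projective, and a finite group $G$ of $X$-automorphisms of $Z$, such that $K(Z)^G$ is purely inseparable over $K(X)$. Let $X_1$ be the normalisation of $X$ in $K(Z)^G$. The morphism $Z/G\to X_1$ is proper and birational, so $X_1$ is good by Step \ref{s1-dim}. For large $e$ we have $\MO(X_1)^{p^e}\subset\MO(X)\subset\MO(X_1)$. Hence $X$ is good by Lemma \ref{l-nil}(1).
\end{proof}

This completes the induction.
\end{proof}

\section{Vanishing theorems}

Throughout this section, $f:X\to Y$ is a proper morphism and $L$ is an invertible sheaf on $X$. Pullbacks of $L$ are denoted by the same letter. We compute defects in Subsection \ref{ss-defect} and prove an exact vanishing for suitable pairs in Subsection \ref{ss-generic}. The main theorems follow in Subsections \ref{ss-main} and \ref{ss-nef}.

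\subsection{Defects}\label{ss-defect}

\begin{dfn}\label{d-defect}
Let $Z\subset X$ be a subvariety. We define $q_L(Z)$ as the least $q\in\Z_{\geq0}$ for which there are a proper birational morphism of varieties $Z'\to Z$ and a $Y$-morphism $\rho:Z'\to\PP^q_Y$ such that $L$ is nef and big over $\PP^q_Y$. If there is no such $q$, we put $q_L(Z):=\infty$.
\end{dfn}

The condition on $Z'$ is preserved by further proper birational pullback. Hence $q_L$ is invariant under proper birational morphisms. By Chow's lemma, $Z'$ may be taken projective over $Y$.

\begin{lem}\label{l-defect}
Assume that $L$ is $f$-nef, and let $Z_\eta$ be the generic fibre of $Z\to f(Z)$. Then $q_L(Z)=\dim Z_\eta-\nu(L|_{Z_\eta})$.
\end{lem}

\begin{proof}
We may assume that $Z$ is projective over $Y$. Put $K:=K(f(Z))$, $d:=\dim Z_\eta$, $\nu:=\nu(L|_{Z_\eta})$ and $q:=d-\nu$.

Take $\rho$ as in Definition \ref{d-defect}, and let $r$ be the dimension of $\rho(Z'_\eta)$. Then $L^{d-r}\cdot(\rho^*\MO(1))^r>0$ on $Z'_\eta$, so $\nu\geq d-r$. Hence $q_L(Z)\geq q$.

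Conversely, choose a finite morphism $(s_0:\dots:s_d):Z_\eta\to\PP^d_K$ given by sections of an ample invertible sheaf $H$. Let $Z'$ be the closure of the graph of $(s_0:\dots:s_q):Z\dashrightarrow\PP^q_Y$. Over $K(t_1,\dots,t_q)$, the subscheme
\[
T:=\{s_1=t_1s_0,\ \dots,\ s_q=t_qs_0\}
\]
of the base change of $Z_\eta$ has pure dimension $\nu$, and $T\cap\{s_0=0\}$ has smaller dimension. So $T_{\rm red}$ is the generic fibre of $Z'$ over its image in $\PP^q_Y$. The positive number $L^\nu\cdot H^q$ is a positive multiple of $L^\nu\cdot T_{\rm red}$. Thus $L$ is nef and big over $\PP^q_Y$.
\end{proof}

\begin{rem}
The defect can also be small when $L$ is not nef. Let $Y=\Spec k$ with $k$ infinite, let $X$ be a projective variety, and let $L$ be big. Suppose that all curves on which $L$ is negative lie in a closed subset $T$ of dimension $b\geq0$. A general linear projection $X\dashrightarrow\PP^b$ is defined along $T$ and is finite on $T$. So $L$ is nef and big over $\PP^b$ on the closure of its graph, and $q_L(X)\leq b$.
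\end{rem}

\subsection{Vanishing relative to a thick divisor}\label{ss-generic}

Positivity is used only in this subsection. We need Keeler's relative form of Fujita's vanishing theorem \cite[Theorem 1.5]{Klr03}. It states that if $\rho$ is a projective morphism of noetherian schemes, $H$ is $\rho$-ample and $\mathcal F$ is coherent, then there is $t$ such that
\[
R^i\rho_*(\mathcal F\otimes H^s\otimes P)=0
\]
for all $i>0$, $s\geq t$ and $\rho$-nef invertible sheaves $P$.

\begin{prop}\label{p-generic}
Assume that $X$ is a variety and that $f$ factors through a projective morphism $\rho:X\to\PP^q_Y$ such that $L$ is $\rho$-nef. Let $E$ be an effective Cartier divisor such that $H:=L^a(-E)$ is $\rho$-ample for some $a>0$. Fix $j$. Then there are positive integers $t$ and $m_0$ such that
\[
R\Gamma(f^{-1}U,\LL\Psi_{(X,tE)}\otimes\ul M)\in D^{\leq q}
\]
for all $\Psi\in\MC_j$, all affine open subsets $U\subset Y$, and all invertible sheaves $M$ for which $M\otimes L^{-m_0}$ is $\rho$-nef.
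\end{prop}

\begin{proof}
Choose $t$ by Keeler's theorem for the finitely many coherent sheaves
\[
\mathcal F=\mathcal H^w(\LL\Omega^b_X),\qquad 0\leq b\leq j,\quad-\dim X\leq w\leq0.
\]
Put $D:=tE$ and $m_0:=(j+1)at$. For $1\leq l\leq j+1$, the sheaf
\[
\mathcal F(-lD)\otimes M\simeq\mathcal F\otimes H^{lt}\otimes(M\otimes L^{-alt})
\]
has no higher direct images under $\rho$. Since $\PP^q_U$ is covered by $q+1$ affine open subsets, this sheaf has no cohomology on $f^{-1}U$ in degrees above $q$. The sheaves $\mathcal H^w$ with $w<-\dim X$ contribute only to negative degrees. Hence
\begin{equation}\label{e-fujita}
R\Gamma(f^{-1}U,\LL\Omega^b_X(-lD)\otimes M)\in D^{\leq q}\qquad(0\leq b\leq j,\ 1\leq l\leq j+1).
\end{equation}

We first prove the assertion for $\Psi=\Omega^b$ with $b\leq j$. Write $|_D$ for derived restriction. We have the transitivity triangle
\[
\LL\Omega^1_X|_D\to\LL\Omega^1_D\to\MO_D(-D)[1].
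\]
The $l$-th derived exterior power of $\MO_D(-D)[1]$ is $\MO_D(-lD)[l]$. So $\LL\Omega^b_D$ has a finite increasing filtration with graded pieces $\LL\Omega^{b-l}_X(-lD)|_D[l]$, $0\leq l\leq b$, beginning with $\LL\Omega^b_X|_D$ \cite[Ch. I, 4.3; Ch. V, 4.2]{Ill71}. It follows that $\LL\Omega^b_{(X,D)}$ is a successive extension of $\LL\Omega^b_X(-D)$ and of the complexes
\[
\LL\Omega^{b-l}_X(-lD)|_D[l-1],\qquad1\leq l\leq b.
\]
Each of the latter is an extension of $\LL\Omega^{b-l}_X(-(l+1)D)[l]$ by $\LL\Omega^{b-l}_X(-lD)[l-1]$. All shifts are non-negative, so \eqref{e-fujita} gives the assertion for $\Omega^b$.

If $M$ satisfies the hypothesis, so does $M^p$. Hence the assertion for $\Psi$ implies that for $F_*\Psi$. Finally, $D^{\leq q}$ is stable under extensions and cones, so the assertion holds throughout $\MC_j$.
\end{proof}

\subsection{Arbitrary invertible sheaves}\label{ss-main}

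We can now prove Theorem \ref{intro-general}.

\begin{thm}\label{t-main}
Let $S\subset X$ be a closed subscheme and let $j,q\in\Z_{\geq0}$. Assume that $q_L(Z)\leq q$ for every subvariety $Z\not\subset S$ with $\dim Z\geq j$. Then one power of $p$ kills
\[
R^if_*(W_n\Omega^j_{(X,S)}\otimes\ul M)
\]
for all $i>q$, all $n\in\Z_{>0}\cup\{\infty\}$, and all $M=L^m\otimes P$ with $m\geq1$ and $P$ an $f$-nef invertible sheaf.
\end{thm}

\begin{proof}
We may assume that $Y$ is affine. For an affine open subset $U\subset Y$ and $M$ as in the statement, put
\[
K_n(X,S;U,M):=R\Gamma(f^{-1}U,\Phi^j_{n,(X,S)}\otimes\ul M),\qquad K_\infty:=R\varprojlim_nK_n.
\]
Let $K(X,S)$ be the family of these complexes, indexed by all $(n,U,M)$ with $n\leq\infty$. We shall use the following observation.
\begin{enumerate}
\item[$(*)$] Let $\{\mathcal K_n\}_n$ be a negligible tower of complexes of $W\MO_X$-modules. Then the complexes $R\Gamma(f^{-1}U,\mathcal K_n\otimes\ul M)$ and their derived limits over $n$ form a negligible family, indexed by all $(n,U,M)$.
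\end{enumerate}
Indeed, $\ul M$ is locally trivial, and the Zariski cohomological dimension of $f^{-1}U$ is at most $\dim X$. This settles the finite levels, and the Milnor exact sequence settles the limit.

\setcounter{step}{0}
\begin{step}\label{s1-main}
It suffices to prove that $H^iK(X,S)$ is negligible for each $i>q$.
\end{step}

\begin{proof}[Proof of Step \ref{s1-main}]
By Theorem \ref{t-dim}(1) for $X$ and $S$, the map of towers $\Phi^j_{n,(X,S)}\to W_n\Omega^j_{(X,S)}$ is an isogeny. The target is a tower of quasi-coherent sheaves with surjective transition maps, so its derived limit is $W\Omega^j_{(X,S)}$ \cite[Lemma 4.1]{Tan22}. By $(*)$, if $H^iK(X,S)$ is negligible, then so is the family of groups $H^i(f^{-1}U,W_n\Omega^j_{(X,S)}\otimes\ul M)$. These groups vanish for $i>\dim X$, so only finitely many $i$ matter. Sheafifying in $U$ gives the theorem.
\end{proof}

We prove this sufficient statement by induction on $d:=\dim(X\setminus S)$. If $X\setminus S$ is empty, it follows from Lemma \ref{l-nil}(1) and $(*)$. We may make the following replacements. Each preserves the hypothesis, and none increases $d$.
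\begin{enumerate}
\item[(a)] Replace $X$ and $S$ by their reductions. This is allowed by Lemma \ref{l-nil}(1) and $(*)$.
\item[(b)] Replace $(X,S)$ by $(X',\pi^{-1}S)$, where $\pi:X'\to X$ is proper and is an isomorphism over $X\setminus S$. This is allowed by Theorem \ref{t-excision}, the projection formula and $(*)$. The hypothesis is preserved because $q_L$ is a birational invariant.
\item[(c)] Replace $S$ by a closed subscheme $S_1\supset S$ with $\dim(S_1\setminus S)<d$. This is allowed by the exact triangle
\[
K(X,S_1)\to K(X,S)\to K(S_1,S)
\]
and the induction hypothesis for $(S_1,S)$.
\end{enumerate}

\begin{step}\label{s2-main}
We may assume that we are in the situation of Proposition \ref{p-generic}, with some $q_0\leq q$ in place of $q$, and that $S=tE$.
\end{step}

\begin{proof}[Proof of Step \ref{s2-main}]
Apply (a), and then (b) to the closure of $X\setminus S$. Now $X$ is reduced and $S$ is nowhere dense. By (c) and (b), we may replace $X$ by the disjoint union of its irreducible components. So we may assume that $X$ is a variety of dimension $d$ and $S\neq X$.

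If $d<j$, then $K(X,S)$ is negligible by Theorem \ref{t-dim}(2) and $(*)$, and we are done. Otherwise $q_0:=q_L(X)\leq q$. By (c) and (b) again, we may assume that there is a projective $Y$-morphism $\rho:X\to\PP^{q_0}_Y$ such that $L$ is nef and big over $\PP^{q_0}_Y$.

Let $A$ be a $\rho$-ample invertible sheaf and let $I$ be the ideal sheaf of $S$. By Kodaira's lemma on the generic fibre of $X\to\rho(X)$, we have $\rho_*(I\otimes L^a\otimes A^{-1})\neq0$ for some $a>0$. As $Y$ is affine, $I\otimes L^a\otimes A^{-1}\otimes\rho^*\MO(b)$ has a nonzero global section for large $b$. This section defines an effective Cartier divisor $E\supset S$, and
\[
L^a(-E)\simeq A\otimes\rho^*\MO(-b)
\]
is $\rho$-ample. Take $t$ and $m_0$ from Proposition \ref{p-generic}, and replace $S$ by $tE$ using (c).
\end{proof}

\begin{step}\label{s3-main}
In the situation of Step \ref{s2-main}, choose $e$ with $p^e\geq m_0$. Then $p^{e(j+1)}$ kills $H^iK(X,S)$ for all $i>q_0$.
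\end{step}

\begin{proof}[Proof of Step \ref{s3-main}]
The sheaf $M^{p^e}\otimes L^{-m_0}$ is $\rho$-nef. By Lemma \ref{l-class}, Proposition \ref{p-generic} applies to $W_n\Omega^j$ and to $\gr^nW\Omega^j$. Hence the complexes $K_n(X,S;U,M^{p^e})$ with $n<\infty$ lie in $D^{\leq q_0}$, and their transition maps are surjective on $H^{q_0}$. So $K_\infty(X,S;U,M^{p^e})$ lies in $D^{\leq q_0}$ as well.

By \eqref{e-isog}, for every $n\leq\infty$ the composite
\[
K_n(X,S;U,M)\xrightarrow{\varphi^e}K_n(X,S;U,M^{p^e})\xrightarrow{v^e}K_n(X,S;U,M)
\]
is multiplication by $p^{e(j+1)}$. The assertion follows.
\end{proof}

This completes the induction, and the theorem is proved.
\end{proof}

\subsection{Nef invertible sheaves}\label{ss-nef}

For negative twists we use Ekedahl's duality. Let $X$ be smooth of pure dimension $N$. Then $W_n\Omega^N_X[N]$ is the dualising complex of $W_nX$ over $W_n(k)$, and multiplication induces an isomorphism
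\[
W_n\Omega^j_X\simeq R\mathcal Hom_{W_n\MO_X}(W_n\Omega^{N-j}_X,W_n\Omega^N_X).
\]
See \cite[Ch. I, Theorem 4.1; Ch. II, Theorem 2.2]{Eke84}.

\begin{proof}[Proof of Theorem \ref{intro-nef}]
By Lemma \ref{l-defect}, assertion (1) is Theorem \ref{t-main} for $Y=\Spec k$, $S=\emptyset$ and $q=\delta_j(L)$. Take $c$ large enough for all $0\leq j\leq N$.

Let $X$ be smooth and $n<\infty$. By Ekedahl's theorem and Grothendieck duality,
\[
H^i(X,W_n\Omega^j_X\otimes\ul L^{-m})\simeq
\operatorname{Hom}_{W_n(k)}\bigl(H^{N-i}(X,W_n\Omega^{N-j}_X\otimes\ul L^m),W_n(k)\bigr).
\]
So (1) implies (2) for finite $n$. All these groups have finite length. Hence the cohomology for $n=\infty$ is their inverse limit, which is killed by $p^c$ too.
\end{proof}

\section{Examples}

In this section $k$ is algebraically closed. We prove the three parts of Theorem \ref{intro-sharp}.

\subsection{Globally generated sheaves}

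Every subvariety that occurs in the definition of $\delta_j(L)$ gives rise to a non-torsion class. Together with Theorem \ref{t-main}, this proves Theorem \ref{intro-sharp}(1).

\begin{thm}\label{t-sharp}
Let $L$ be a globally generated invertible sheaf on a projective variety $X$. Let $Z\subset X$ be a subvariety, and put $d:=\dim Z$, $\nu:=\nu(L|_Z)$ and $q:=d-\nu$. Then
\[
H^q(X,W\Omega^d_X\otimes\ul L)_{\Q}\neq0.
\]
\end{thm}

\begin{proof}
Fix $e$ with $p^e>\nu$. Since $FV=VF=p$, it suffices to find a non-torsion class in $H^q(X,W\Omega^d_X\otimes\ul L^{p^e})$.

The image of $Z$ under the morphism defined by $L$ has dimension $\nu$. So there are $s_0,\dots,s_\nu\in H^0(X,L)$ without common zero on $Z$. In a local trivialisation of $L$, put
\[
\alpha:=\ul{s_0}^{\,p^e-\nu-1}\sum_{l=0}^{\nu}(-1)^l\,\ul{s_l}\;d\ul{s_0}\cdots\widehat{d\ul{s_l}}\cdots d\ul{s_\nu}.
\]
Multiplying all $s_l$ by a unit $u$ multiplies $\alpha$ by $\ul u^{p^e}$. Hence $\alpha\in H^0(X,W\Omega^\nu_X\otimes\ul L^{p^e})$. Let $H$ be an ample invertible sheaf, and let $h\in H^1(X,W\Omega^1_X)$ be its Chern class, defined by $u\mapsto d\ul u/\ul u$. We show that $h^q\cup\alpha$ is not torsion.

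Take an alteration $Z'\to Z$ with $Z'$ smooth and projective. The sections $s_l$ define $\rho:Z'\to\PP:=\PP^\nu$. The pullback of $\alpha$ to $Z'$ is $\rho^*\alpha_{\PP}$, where $\alpha_{\PP}$ is given by the same formula in the homogeneous coordinates. The section $\alpha_{\PP}$ is nonzero, and so is not torsion, as $W\Omega^\nu_{\PP}$ is $p$-torsion free \cite[Ch. I, Corollaire 3.5]{Ill79}.

Using the Grothendieck trace for the dualising complexes of Subsection \ref{ss-nef}, consider the composite
\[
\theta_n:W_n\Omega^\nu_{\PP}\xrightarrow{h^q\cup\rho^*}R\rho_*W_n\Omega^d_{Z'}[q]\xrightarrow{\rm Tr}W_n\Omega^\nu_{\PP}.
\]
It is a $W_n\MO_{\PP}$-linear endomorphism of a dualising sheaf, hence multiplication by some $\lambda_n\in H^0(\PP,W_n\MO_{\PP})=W_n(k)$.

We compute $\lambda_n$ on top cohomology. On a smooth projective variety of dimension $r$, there is an isomorphism $H^r(W_n\Omega^r)\simeq W_n(k)$ sending a product of $r$ Chern classes to the intersection number, up to sign \cite{Gro85}. Thus $c_1(\MO(1))^\nu$ generates $H^\nu(\PP,W_n\Omega^\nu_{\PP})$. Its image in $H^d(Z',W_n\Omega^d_{Z'})$ is a generator multiplied by
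\[
\lambda:=H^q\cdot L^\nu\cdot Z'\in\Z_{>0}.
\]
The trace is bijective on top cohomology, being dual to $H^0(\PP,W_n\MO_{\PP})\simeq H^0(Z',W_n\MO_{Z'})$. Therefore $\lambda_n$ is a unit multiple of $\lambda$.

Suppose that $p^c(h^q\cup\alpha)=0$. Twist $\theta_n$ by $\ul{\MO(p^e)}$ and apply it to $\alpha_{\PP}$. We find that $p^c\lambda\alpha_{\PP}$ vanishes at every level $n$. So $\alpha_{\PP}$ is torsion, a contradiction.
\end{proof}

\subsection{Torsion in the Akizuki--Nakano range}

Mukai's examples, multiplied by curves and a projective space, reach every bidegree with $j<N$.

\begin{thm}\label{t-integral}
Let $i\leq N$, $j<N$ and $i+j>N$. Then there are a smooth projective $N$-fold $X$ and an ample invertible sheaf $A$ on $X$ with $H^i(X,W\Omega^j_X\otimes\ul A)\neq0$.
\end{thm}

\begin{proof}
Put $m:=i+j+1-N\geq2$, $s:=N-1-j\geq0$ and $r:=N-i\geq0$. Then $m+s=i$ and $m-1+r=j$.

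By \cite[Theorem 2]{Muk13}, there are a smooth projective $m$-fold $T$ and an ample invertible sheaf $L$ with $H^1(T,L^{-1})\neq0$. By Serre vanishing, there is a largest $e$ with $H^1(T,L^{-p^e})\neq0$. The sequence $0\to\MO_T\to F_*\MO_T\to B_1\Omega^1_T\to0$ then gives $H^0(T,B_1\Omega^1_T\otimes L^{-p^e})\neq0$. For $A_T:=L^{p^{e+1}}$ we get $H^0(T,\Omega^1_T\otimes A_T^{-1})\neq0$. By Serre duality, $H^m(T,\Omega^{m-1}_T\otimes A_T)\neq0$.

Let $C$ be a smooth projective curve of genus two, and put
\[
X:=T\times C^s\times\PP^r,\qquad A:=A_T\boxtimes\omega_C^{\boxtimes s}\boxtimes\MO(r+1).
\]
By the K\"unneth formula, $H^i(X,\Omega^j_X\otimes A)$ contains
\[
H^m(T,\Omega^{m-1}_T\otimes A_T)\otimes H^1(C,\omega_C)^{\otimes s}\otimes H^0(\PP^r,\Omega^r_{\PP^r}(r+1))\neq0.
\]

Since $\dim(T\times C^s)=i$, Bott vanishing on $\PP^r$ shows that $\Omega^b_X\otimes A^l$ has no cohomology in degrees above $i$, for all $b\geq0$ and $l\geq1$. By d\'evissage, the same holds for $\LL\Psi_X\otimes\ul A^l$ with $\Psi\in\MC_j$. In particular, $H^{i+1}(X,\gr^nW\Omega^j_X\otimes\ul A)=0$ for all $n$. So the transition maps in
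\[
H^i(X,W\Omega^j_X\otimes\ul A)\simeq\varprojlim_nH^i(X,W_n\Omega^j_X\otimes\ul A)
\]
are surjective, and this group maps onto $H^i(X,\Omega^j_X\otimes A)\neq0$.
\end{proof}

\subsection{Dependence of the exponent on the sheaf}

The surface below is modelled on Koll\'ar's example \cite[Example 1.5.7]{Laz04}. It contains curves of large genus on which some ample sheaf has small degree.

\begin{prop}\label{p-unbounded}
There is a smooth projective surface $X$ such that no single power of $p$ kills $H^1(X,\ul A)$ for all ample invertible sheaves $A$.
\end{prop}

\begin{proof}
Let $E$ be an elliptic curve and let $\ell\neq p$ be a prime. Let $\pi:X\to E\times E$ be a cyclic cover of degree $\ell$ branched along a smooth ample curve $\Delta$. Suppose that $p^c$ kills all the groups $H^1(X,\ul A)$.

For $b\in\Z_{>0}$, let $\Gamma$ be a general fibre of the smooth morphism $E\times E\to E$, $(x,y)\mapsto y-bx$. The restriction of this morphism to $\Delta$ is separable. Indeed, a nonzero invariant one-form restricts to a nonzero form on $\Delta$, because $\deg\MO_\Delta(-\Delta)<0$. Hence $\Gamma$ meets $\Delta$ transversally, and $C:=\pi^{-1}(\Gamma)$ is a smooth connected curve. Its genus $\gamma$ satisfies $2\gamma-2=(\ell-1)\Delta\cdot\Gamma$. Since $\Gamma\cdot(E\times\{0\})=b^2$ and $\Delta$ is ample, $\gamma$ tends to infinity with $b$.

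Put $\Gamma_0:=\{0\}\times E$, so that $\Gamma_0\cdot\Gamma=1$. For $s\geq1$, the sheaf $A:=\pi^*\MO(\Gamma_0+s\Gamma)$ is ample. Its restriction to $C$ has degree $\ell$ and a nonzero section. Take $s$ so large that $(K_X+C-A)\cdot\pi^*\Gamma_0<0$. As $\pi^*\Gamma_0$ is nef, Serre duality gives $H^2(X,A^{p^e}(-C))=0$ for all $e\geq0$. Hence $H^2(X,W_n\Omega^0_{(X,C)}\otimes\ul A)=0$ for all $n\leq\infty$. It follows that $H^1(X,\ul A)$ maps onto $H^1(C,\ul{A|_C})$, and so onto
\[
T_n:=H^1(C,W_n\MO_C\otimes\ul A)
\]
for every finite $n$. Thus $p^cT_n=0$.

The Teichm\"uller lift of a nonzero section of $A|_C$ makes $T_n$ a quotient of $H^1(C,W\MO_C)$. The latter is a quotient of $H^1_{\rm crys}(C/W(k))\simeq W(k)^{2\gamma}$. So $T_n$ has length at most $2\gamma c$. On the other hand, $W_n\MO_C\otimes\ul A$ has a filtration with graded pieces $F^e_*(A^{p^e}|_C)$, $0\leq e<n$. By the Riemann--Roch theorem,
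\[
2\gamma c\geq\operatorname{length}T_n\geq\sum_{e=0}^{n-1}(\gamma-1-\ell p^e).
\]
For $n=2c+1$ and large $b$, this is a contradiction.
\end{proof}

\end{document}
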